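\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cro}{cr}

\title{Short proofs of the $\Gamma$-independent and $q$-Gaussian\\
limit theorems for Kikuchi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
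Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang proved that independent
Gaussian Kikuchi matrices converge weakly to sums of $\Gamma$-independent
semicircular elements, with $\Gamma$ built from a Kneser graph. We prove this
theorem by a coupling and a union bound, without classifying or counting
walks, and obtain explicit error terms. We also give short proofs of their
three other main results: a norm bound, which we improve, norm convergence
in the directed case, and the $q$-Gaussian limit. The two norm theorems
follow from one Cauchy--Schwarz estimate, applied to two lifts of the
Kikuchi matrix.
\end{abstract}

\section{Introduction}

A Kikuchi matrix arranges the entries of a tensor of order $2r$ in a matrix
indexed by the $\ell$-subsets of $[n]$. Throughout, $1\le r\le \ell\le n-r$,
and
\[
  N:=\binom{\ell}{r}\,,\qquad d:=\binom{\ell}{r}\binom{n-\ell}{r}\,.
\]
For a pair of disjoint sets $e=(H,T)$, call $H$ its \emph{head}, $H\cup T$
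its \emph{support}, and $e^*:=(T,H)$ its \emph{reverse}.

\begin{definition}\label{def:kikuchi}
Let $(g_e)$ be centered, jointly Gaussian, real or complex variables indexed
by the pairs of disjoint $r$-subsets of $[n]$. Assume that
$g_{e^*}=\overline{g_e}$, that $\E|g_e|^2=1$, and that $\E[g_eg_f]=0$ if $e$
and $f$ have different supports. The associated \emph{generalized Kikuchi
matrix} is
\[
  Z[U,V]:=\begin{cases} d^{-1/2}\,g_{(V\setminus U,\,U\setminus V)}
     &\text{if } |U\sd V|=2r,\\ 0&\text{otherwise,}\end{cases}
  \qquad U,V\in\binom{[n]}{\ell}.
\]
The \emph{Kikuchi matrix} $Y_n$ uses one independent real Gaussian for each
support. The \emph{directed Kikuchi matrix} $X_n$ uses one independent
standard complex Gaussian for each pair $\{e,e^*\}$.
\end{definition}

The limit of these matrices as $n\to\infty$ was identified by Bandeira,
Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPWa}. The purpose of this
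paper is to give simpler proofs of their results.

\paragraph{Tensor PCA and prior work.}
The matrix $Y_n$ is the noise term in the spectral algorithm of Wein, El
Alaoui and Moore~\cite{WEM} for tensor PCA, so its norm governs the signal
strength that the algorithm needs. Its spectrum is asymptotically
semicircular for $\ell<2r$~\cite{BCSvH}. For fixed $r$ and large $\ell$,
Kothari and Xu~\cite{KX} showed that its norm has order $\sqrt\ell$. The
limit for all fixed $\ell,r$ was found in~\cite{BKNPWa}, and we know of no
other proof of that theorem.

\paragraph{Weak and strong convergence.}
Write $\tr$ for the normalized trace. A sequence of tuples $\mathbf A_n$ of
Hermitian random matrices converges \emph{weakly} to a tuple $\mathbf A$ of
operators, equipped with a state $\tau$, if
$\tr P(\mathbf A_n)\to\tau(P(\mathbf A))$ in probability for each
noncommutative polynomial $P$. It converges \emph{strongly} if in addition
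$\|P(\mathbf A_n)\|\to\|P(\mathbf A)\|$ in probability for each $P$.

\paragraph{$\Gamma$-independent systems.}
Let $\Gamma$ be a finite simple graph, identified with its adjacency matrix.
Its \emph{trace monoid} $\calT$ is generated by the vertices, subject to the
rule that adjacent vertices commute. On $\ell^2(\calT)$ define
$L_u\delta_w:=\delta_{uw}$ and
$\tau(A):=\langle\delta_\varnothing,A\delta_\varnothing\rangle$, where
$\varnothing$ is the empty word. The operators $S_u:=L_u+L_u^*$ form a
\emph{$\Gamma$-independent semicircular system}~\cite{BS94,SW}. (Letters are
appended on the right in~\cite{BKNPWa}. Reversing words identifies the two
conventions.)

We take the graph with vertex set $[k]\times\binom{[\ell]}{r}$ in which
$(i,a)$ and $(j,b)$ are adjacent if $a\cap b=\varnothing$, and set
\[
  \Sigma_i:=N^{-1/2}\sum_{a\in\binom{[\ell]}{r}}S_{i,a}\,,\qquad i\in[k].
\]
For $k=1$ this is the Kneser graph, and we drop the index $i$.

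\subsection{Our results}

\paragraph{The $\Gamma$-independent limit.}
The main theorem of~\cite{BKNPWa} is their Theorem~1.5, which they extend to
generalized Kikuchi matrices in their Theorem~3.2. We prove the extended
version with error terms. Let $\calP(p)$ be the set of pairings of $[p]$. For
$\bi\in[k]^p$, write $Z_\bi:=Z_{i_1}\cdots Z_{i_p}$ and
$\Sigma_\bi:=\Sigma_{i_1}\cdots\Sigma_{i_p}$.

\begin{theorem}\label{thm:weak}
Let $Z_1,\dots,Z_k$ be independent generalized Kikuchi matrices. For every
$p\ge1$ and $\bi\in[k]^p$,
\[
  \bigl|\E\tr Z_\bi-\tau(\Sigma_\bi)\bigr|
     \le|\calP(p)|\,\frac{p^2r^2}{4(n-\ell)}\,,\qquad
  \E\bigl|\tr Z_\bi-\E\tr Z_\bi\bigr|^2\le|\calP(2p)|\,\frac{2\ell}{n}\,.
\]
In particular, for fixed $k,\ell,r$, the tuple $(Z_1,\dots,Z_k)$ converges
weakly to $(\Sigma_1,\dots,\Sigma_k)$ as $n\to\infty$.
\end{theorem}

Like the original proof, ours starts from Wick's formula. The original then
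sorts closed walks by a parameter called the defect. It determines the
structure of the walks of defect zero by two inductions, enumerates them
through a bijection, and bounds the other walks separately.

None of these steps is needed if one reads the normalization as a
probability. For a fixed pairing, the first step of each pair can be taken in
exactly $d$ ways, and the second step is forced. The contribution of the
pairing is therefore exactly an expectation over a random walk. We store this
walk in $\ell$ stacks. Unless it draws some vertex twice, it only pushes and
pops, and it survives precisely when crossing pairs use disjoint sets of
stacks.

\paragraph{Norms.}
The next theorem contains Theorems~1.6 and~4.1 of~\cite{BKNPWa}, which give
$\|Y_n\|\lesssim\sqrt{\ell/r}$ for $r^2\ell\log^2n\lesssim n$.

\begin{theorem}\label{thm:norm}
For every $p\ge1$,
\[
  \bigl(\E\tr Y_n^{2p}\bigr)^{\frac1{2p}}
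  \le2\sqrt{\frac\ell r}\,\sqrt{1+\frac{2rp}{n-\ell}}\,.
\]
If $r\ell\log n=o(n)$, then $\|Y_n\|\le(2+o(1))\sqrt{\ell/r}$ with
probability tending to $1$.
\end{theorem}

We also recover their Theorem~1.7.

\begin{theorem}\label{thm:directed}
For fixed $\ell$ and $r$, the norm $\|X_n\|$ tends to $\|\Sigma\|$ in
probability.
\end{theorem}

The original proofs count long walks. For Theorem~\ref{thm:directed} this
takes a relabeling algorithm and a charging argument. We instead write each
matrix as a compression of a larger one. Marking one element of each set
gives a matrix of norm at most $2+o(1)$, which proves
Theorem~\ref{thm:norm}. Ordering all the elements gives creation operators
that nearly satisfy the same relations as the $L_a$, which proves
Theorem~\ref{thm:directed}. We do not recover the extension of
Theorem~\ref{thm:directed} to $\ell\le n^\delta$ that is remarked on
in~\cite{BKNPWa}, and we do not address their open question about the limit
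of $\|Y_n\|$.

\paragraph{The $q$-Gaussian limit.}
Our last statement contains their Theorem~1.8. For weak convergence, the
error terms above also allow the two limits to be taken together.

\begin{theorem}\label{thm:q}
Fix $k\ge1$ and $\alpha>0$, and put $q=e^{-\alpha}$. Let $n\to\infty$, and
then $\ell\to\infty$ with $r^2/\ell\to\alpha$. Then any $k$ independent
generalized Kikuchi matrices converge weakly to the $q$-Gaussian system in
$k$ variables, and $X_n$ converges strongly to a $q$-Gaussian variable. The
weak convergence also holds in any joint limit with $\ell\to\infty$,
$r^2/\ell\to\alpha$ and $\ell/n\to0$.
\end{theorem}

\subsection{Connections and broader context}

\paragraph{Slots and stacks.}
The picture of $\ell$ slots, in which crossing pairs must act on disjoint
slots, is the explanation that~\cite{BKNPWa} gives for the Kneser graph. Our
contribution is the coupling that turns it directly into a proof. Stacking is
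the standard way to visualize a trace monoid, as in Viennot's heaps of
pieces~\cite{Vie}. Related moment computations appear in the physics of
embedded ensembles~\cite{MF,SM}. Obtaining $q$-Gaussian moments from
intersections of random sets is an idea used by \'Sniady~\cite{Sni}.

\paragraph{Fock space methods.}
For the norm results we regard a Gaussian matrix as an operator on
polynomials of bounded degree. This is the method of equivalent operators
of~\cite{BKNPWb}; see also Basu, Kothari and Midha~\cite{BKM}.
Lemma~\ref{lem:exchange} adds projections to a Cauchy--Schwarz estimate
from~\cite{BKNPWb}. Passing from approximate to exact Toeplitz relations is
the strategy of Caspers and Chen~\cite{CC26}. Lemma~\ref{lem:maximal} is a
special case of a universality theorem of Crisp and Laca~\cite{CL}, and we
prove it directly by a power trick in the style of Haagerup~\cite{Haa}.
Lemma~\ref{lem:edge} is a case of~\cite[Corollary~5.3]{BKNPWb}, proved by the
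method of~\cite{BKM,CC26,BKNPWb}.

What we add here are the two lifts and the estimates for them. The second
lift resembles the tensor GUE model~\cite{CC21,CGVvH}, except that it places
the same random matrix on every set of tensor factors.

\subsection{Organization of the paper}

Sections~\ref{sec:weak}--\ref{sec:q} prove
Theorems~\ref{thm:weak}--\ref{thm:q}, in that order. The whole proof of
Theorem~\ref{thm:weak} consists of Section~\ref{sec:moments} and
Section~\ref{sec:weak}. No result of~\cite{BKNPWa} or~\cite{BKNPWb} is
assumed.

\section{Preliminaries}

\subsection{Pairings and the limiting moments}\label{sec:moments}

We write $st\in\pi$ if the pairing $\pi$ matches $s<t$, and call $s$ an
\emph{opening} and $t$ a \emph{closing}. Two pairs \emph{cross} if they can
be named $st$ and $s't'$ with $s<s'<t<t'$. Let $\calP(\bi)$ be the set of
pairings with $i_s=i_t$ for all $st\in\pi$. It is empty when $p$ is odd.
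Wick's formula states that centered, jointly Gaussian variables satisfy
$\E[h_1\cdots h_p]=\sum_{\pi\in\calP(p)}\prod_{st\in\pi}\E[h_sh_t]$.

The operators $L_u$ satisfy the standard \emph{Toeplitz
relations}~\cite{BS94,CL}
\begin{equation}\label{eq:toeplitz}
  L_u^*L_v=\one\{u=v\}+\Gamma_{uv}L_vL_u^*\,.
\end{equation}
Indeed, each $L_u$ is an isometry, and a letter $u\ne v$ can be brought to
the front of $vw$ exactly when it can be brought to the front of $w$ and is
adjacent to $v$.

Given $\pi$, attach to each pair $st$ an independent uniform set
$a_s\in\binom{[\ell]}{r}$. Let $G_\pi$ be the event that any two crossing
pairs receive disjoint sets. The known moment formula~\cite{SW} takes the
following form.

\begin{lemma}\label{lem:moments}
$\tau(\Sigma_\bi)=\sum_{\pi\in\calP(\bi)}\Pr(G_\pi)$.
\end{lemma}

\begin{proof}
Expand $\tau(S_{u_1}\cdots S_{u_p})$ into monomials in the $L_u$ and $L_u^*$.
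By~\eqref{eq:toeplitz}, move the rightmost starred factor to the right until
it cancels against an equal letter or annihilates $\delta_\varnothing$, and
repeat. A term survives if all its factors cancel in pairs, and it collects
one entry of $\Gamma$ for each crossing. So $\tau(S_{u_1}\cdots S_{u_p})$
counts the pairings that match equal letters and in which crossing pairs
carry adjacent letters. Now put $u_t=(i_t,a_t)$, sum over the $a_t$, and
divide by $N^{p/2}$.
\end{proof}

\subsection{Gaussian matrices as operators}\label{sec:fock}

This subsection is needed only for the norm results. Let $\calE$ be a finite
set with an involution $e\mapsto e^*$. Let $(g_e)_{e\in\calE}$ be standard
Gaussians, real if $e=e^*$ and complex otherwise, and independent apart from
the constraint $g_{e^*}=\overline{g_e}$. Let $\calF$ be the space of
$\C^D$-valued polynomials in the $g_e$, with inner product
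$\E\langle\cdot,\cdot\rangle$, and let $\calF_p$ be the subspace of degree at
most $p$. For an operator $Q$ on $\calF$, let $\|Q\|_{(p)}$ be the norm of
its restriction $\calF_p\to\calF$.

Put $\partial_e:=\partial/\partial g_e$. Gaussian integration by parts gives
$\partial_e^*=g_e-\partial_{e^*}$. Hence the $\partial_e^*$ commute with each
other, and
\begin{equation}\label{eq:ccr}
  \partial_e\partial_f^*=\one\{e=f\}+\partial_f^*\partial_e\,,\qquad
  \sum_e\|\partial_e\xi\|^2\le p\,\|\xi\|^2\quad\text{for }\xi\in\calF_p\,.
\end{equation}
The inequality holds because $\sum_e\partial_e^*\partial_e$ is self-adjoint
on $\calF_p$ and triangular in the monomial basis, with the degrees on the
diagonal.

For a family $A=(A_e)$ of $D\times D$ matrices, define the \emph{creation
operator} $C_A:=\sum_eA_e\partial_e^*$. Its adjoint preserves $\calF_p$, so
\begin{equation}\label{eq:adjoint}
  \|C_A^*\|_{(p)}^2\le\|C_A\|_{(p)}^2\le\|C_A^*C_A\|_{(p)}\,.
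\end{equation}
If $A_{e^*}=A_e^*$, then multiplication by the Hermitian random matrix
$W=\sum_eg_eA_e$ is the operator $C_A+C_A^*$. Applying it $p$ times to each
constant basis vector, and then using Markov's inequality, we get for $t>0$
\begin{equation}\label{eq:markov}
  \E\tr W^{2p}\le\|W\|_{(p)}^{2p}\,,\qquad
  \Pr\bigl(\|W\|>t\,\|W\|_{(p)}\bigr)\le D\,t^{-2p}\,.
\end{equation}

\begin{definition}
Fix commuting orthogonal projections $(\Pi_e)_{e\in\calE}$ on $\C^D$. A
family $A$ is \emph{$\eps$-spread} if $\Pi_eA_e=A_e$ for all $e$, and
$\sum_eA_e^*\Pi_fA_e\preceq\eps$ for all $f$.
\end{definition}

\begin{lemma}\label{lem:exchange}
If $A$ and $B$ are $\eps$-spread for the same projections, then
\[
  \Bigl\|C_A^*C_B-\sum_eA_e^*B_e\Bigr\|_{(p)}\le\eps p\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ccr}, the difference is
$Q=\sum_{e,f}A_e^*B_f\,\partial_f^*\partial_e$, which preserves $\calF_p$.
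We have $A_e^*B_f=A_e^*\Pi_e\Pi_fB_f=(\Pi_fA_e)^*(\Pi_eB_f)$. For unit
vectors $\xi,\eta\in\calF_p$, Cauchy--Schwarz gives
\[
  |\langle\eta,Q\xi\rangle|^2
  \le\sum_{e,f}\|\Pi_fA_e\partial_f\eta\|^2\,
     \sum_{e,f}\|\Pi_eB_f\partial_e\xi\|^2
  \le\eps^2\sum_f\|\partial_f\eta\|^2\sum_e\|\partial_e\xi\|^2
  \le(\eps p)^2.\qedhere
\]
\end{proof}

\section{Weak Convergence of Kikuchi Matrices}\label{sec:weak}

This section proves Theorem~\ref{thm:weak}. A \emph{walk} is a sequence of
$\ell$-sets $U_0,\dots,U_p$ in which step $t$ removes an $r$-set
$T_t\subseteq U_{t-1}$ and adds an $r$-set
$H_t\subseteq[n]\setminus U_{t-1}$. Put $e_t:=(H_t,T_t)$ and
$I_t:=H_t\cup T_t$, and let $g_{i,e}$ be the Gaussians of $Z_i$. By Wick's
formula and independence,
\begin{equation}\label{eq:wick}
  \E\tr Z_\bi=\sum_{\pi\in\calP(\bi)}\binom n\ell^{-1}d^{-p/2}
  \sum_{\text{walks with }U_p=U_0}\wt_\pi\,,\qquad
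  \wt_\pi:=\prod_{st\in\pi}\E\bigl[g_{i_s,e_s}\,g_{i_t,e_t}\bigr]\,.
\end{equation}
Each factor of $\wt_\pi$ has modulus at most $1$, vanishes unless $I_s=I_t$,
and equals $1$ if $e_t=e_s^*$.

\begin{definition}
The \emph{run} of a pairing $\pi$ starts from a uniformly random $\ell$-set
$U_0$. At an opening, it takes one of the $d$ possible steps uniformly at
random. At the closing $t$ of a pair $st$, it moves to $U_t=U_{t-1}\sd I_s$
if $|U_{t-1}\cap I_s|=r$, and otherwise it \emph{aborts}. An aborted run is
given weight $\wt_\pi=0$.
\end{definition}

The completed runs are exactly the walks with $I_s=I_t$ for all $st\in\pi$.
Each has probability $\binom n\ell^{-1}d^{-p/2}$. Each ends at $U_0$, because
the symmetric differences cancel in pairs. So~\eqref{eq:wick} says that
\begin{equation}\label{eq:run}
  \E\tr Z_\bi=\sum_{\pi\in\calP(\bi)}\E_{\mathrm{run}}[\wt_\pi]\,.
\end{equation}

\begin{lemma}\label{lem:coupling}
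For every $\pi\in\calP(\bi)$, we have
$\bigl|\E_{\mathrm{run}}[\wt_\pi]-\Pr(G_\pi)\bigr|
\le\dfrac{p^2r^2}{4(n-\ell)}$.
\end{lemma}

\begin{proof}
We generate the run from the random sets $a_s$ that define $G_\pi$. Place the
elements of $U_0$ in $\ell$ stacks, one in each. The current set will be the
set of tops of the stacks. At an opening $s$, let $T_s$ consist of the tops
of the stacks indexed by $a_s$. Draw a uniform $r$-set
$H_s\subseteq[n]\setminus U_{s-1}$ and push its elements onto those stacks,
one on each. This is a uniformly random step, since $a_s$ is independent of
the past.

Say that a \emph{collision} occurs if $H_s$ contains a vertex seen earlier.
In that case, discard the stacks and finish the run with fresh randomness.
Until a collision, the vertices in the stacks are distinct.

Consider the closing $t$ of a pair $st$, reached without a collision, and
suppose that each earlier closing popped the head of its own opening. Then
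$H_s$ is still in the stacks, with $T_s$ directly beneath it. So no vertex of
$T_s$ is a top, and $|U_{t-1}\cap I_s|=r$ if and only if all of $H_s$ is on
top. There are two cases.
\begin{itemize}
\item Some pair $s't'$ with $s<s'<t<t'$ has $a_{s'}\cap a_s\ne\varnothing$.
  Then part of $H_s$ is covered, and the run aborts.
\item There is no such pair. Then $H_s$ is on top, and the step pops $H_s$
  and uncovers $T_s$. Thus $e_t=e_s^*$, and our supposition persists.
\end{itemize}
Hence, if no collision occurs, $\wt_\pi$ is the indicator of $G_\pi$.

If the $j$-th opening is reached without a collision, then $(j-1)r$ of the
vertices seen so far lie outside the current set. Each of them is drawn with
probability $r/(n-\ell)$. So a collision has probability at most
\[
  \sum_{j=1}^{p/2}\frac{(j-1)r^2}{n-\ell}\le\frac{p^2r^2}{8(n-\ell)}\,.
\]
On that event, $\wt_\pi$ and the indicator differ by at most $2$.
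\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The first inequality follows from~\eqref{eq:run} and
Lemmas~\ref{lem:moments} and~\ref{lem:coupling}.

For the second, apply Wick's formula to
$\E|\tr Z_\bi|^2=\E[\tr(Z_{i_1}\cdots Z_{i_p})\tr(Z_{i_p}\cdots Z_{i_1})]$.
The pairings of $[2p]$ with no pair joining the two halves contribute
$|\E\tr Z_\bi|^2$. For any other pairing, perform its run, but restart from
an independent uniform $\ell$-set after step $p$. Each pair of walks with
nonzero weight is a completed run, and its probability
$\binom n\ell^{-2}d^{-p}$ is exactly the normalization. So the contribution
of the pairing has modulus at most the probability that the run completes.

Among the pairs with $s\le p<t$, take the pair $st$ with the smallest $t$.
The part of the run between the restart and step $t$ does not refer to the
first half, and its law is invariant under permutations of $[n]$. Given the
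first half, and given that step $t$ is reached, the current set $U$ is
therefore uniform. The run survives step $t$ with probability
\[
  \Pr\bigl(|U\cap I_s|=r\bigr)\le\frac{\E|U\cap I_s|}{r}=\frac{2\ell}{n}\,.
\]
Summing over pairings gives the second inequality. Weak convergence follows
from Chebyshev's inequality and linearity.
\end{proof}

\section{Norm Bound for Kikuchi Matrices}\label{sec:norm}

To prove Theorem~\ref{thm:norm}, we lift $Y_n$ to the space with orthonormal
basis $\delta_{U,u}$, where $U\in\binom{[n]}{\ell}$ and $u\in U$ is a marked
vertex. We use Section~\ref{sec:fock} with $\calE=\binom{[n]}{2r}$ and the
trivial involution. For an $r$-set $T\subseteq U$ and for $I\in\calE$, define
\[
  \psi_{U,T}:=\frac1{\sqrt r}\sum_{u\in T}\delta_{U,u}\,,\qquad
  A_I:=\sqrt{\frac{\ell}{rd}}\sum_{U:\,|U\cap I|=r}
      \psi_{U\sd I,\,I\setminus U}\;\psi_{U,\,I\cap U}^*\,.
\]
The matrix $A_I$ is symmetric. It allows only steps that remove the marked
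vertex, and it spreads the mark over the added vertices. Let
$W:=\sum_Ig_IA_I$, where the $g_I$ are the Gaussians of $Y_n$. The isometry
$\iota\delta_U:=\ell^{-1/2}\sum_{u\in U}\delta_{U,u}$ satisfies
$\iota^*\psi_{U,T}=\sqrt{r/\ell}\,\delta_U$, so
\begin{equation}\label{eq:marked}
  Y_n=\sqrt{\ell/r}\;\iota^*W\iota\,.
\end{equation}
Let $\Pi_I$ be the projection onto the span of the $\delta_{U,u}$ with
$u\in I$.

\begin{lemma}\label{lem:marked}
We have $\sum_IA_I^*A_I\preceq1$, and $A$ is $\eps$-spread with
$\eps=2r/(n-\ell)$.
\end{lemma}

\begin{proof}
Clearly $\Pi_IA_I=A_I$. With $T\subseteq U$ and $H\subseteq[n]\setminus U$
ranging over $r$-sets,
\[
  \sum_IA_I^*A_I=\frac{\ell}{rd}\sum_{U,T,H}\psi_{U,T}\psi_{U,T}^*\,,\qquad
  \sum_IA_I^*\Pi_JA_I
    =\frac{\ell}{rd}\sum_{U,T,H}\frac{|H\cap J|}{r}\,\psi_{U,T}\psi_{U,T}^*\,.
\]
Since
$\psi_{U,T}\psi_{U,T}^*\preceq\sum_{u\in T}\delta_{U,u}\delta_{U,u}^*$, the
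first matrix is at most
$\frac{\ell}{rd}\binom{\ell-1}{r-1}\binom{n-\ell}{r}=1$. In the second, the
average of $|H\cap J|/r$ over $H$ is $|J\setminus U|/(n-\ell)\le\eps$. So the
second matrix is at most $\eps$ times the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Lemmas~\ref{lem:exchange} and~\ref{lem:marked} give
$\|C_A^*C_A\|_{(p)}\le1+\eps p$. By~\eqref{eq:adjoint}
and~\eqref{eq:marked},
\[
  \|Y_n\|_{(p)}\le\sqrt{\ell/r}\,\|C_A+C_A^*\|_{(p)}
  \le2\sqrt{\ell/r}\,\sqrt{1+\eps p}\,.
\]
The moment bound is now~\eqref{eq:markov}, applied to $Y_n$. If
$r\ell\log n=o(n)$, choose $p$ with $\ell\log n=o(p)$ and $rp=o(n)$. Then
$\eps p\to0$ and $t:=n^{\ell/p}\to1$. Since $D\le n^\ell$, the probability
in~\eqref{eq:markov} is at most $n^{-\ell}$.
\end{proof}

\section{Norm Convergence for Directed Kikuchi Matrices}\label{sec:directed}

We turn to Theorem~\ref{thm:directed}. Here $\ell$ and $r$ are fixed, and
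$\Gamma$ is the Kneser graph on $\binom{[\ell]}{r}$. We lift $X_n$ to tuples
$x\in[n]^\ell$. Repeated entries are allowed, so that steps on disjoint sets
of coordinates commute exactly.

Let $\calE$ be the set of pairs $e=(H,T)$ of disjoint subsets of $[n]$ with
$1\le|H|=|T|\le r$, with reversal as the involution. Extend the Gaussians of
$X_n$ to a family $(g_e)_{e\in\calE}$ as in Section~\ref{sec:fock}. For
$a\in\binom{[\ell]}{r}$, write $x(a):=\{x_j:j\in a\}$. When $|H|=|x(a)|$,
obtain $x^{a,H}$ from $x$ by applying the increasing bijection $x(a)\to H$ to
the coordinates in $a$. For $e=(H,T)$, define
\[
  A_{a,e}\,\delta_x:=\binom{n-|T|}{|T|}^{-1/2}\one\{x(a)=T\}\;
     \delta_{x^{a,H}}\,,\qquad
  C_a:=\sum_eA_{a,e}\,\partial_e^*\,.
\]
Then $A_{a,e}^*=A_{a,e^*}$, so
\[
  W:=N^{-1/2}\sum_{a,e}g_eA_{a,e}=N^{-1/2}\sum_a(C_a+C_a^*)\,.
\]
Let $\iota$ be the isometry that sends $\delta_U$ to the normalized sum of
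the $\delta_x$ over the $\ell!$ orderings $x$ of $U$. A given ordering of $U$
is sent to an ordering of $V$ by exactly one $A_{a,e}$ if $|U\sd V|=2r$, and
by none otherwise. In the first case $e=(V\setminus U,U\setminus V)$.
Therefore
\begin{equation}\label{eq:ordered}
  \iota^*W\iota=\binom{n-\ell}{r}^{1/2}\binom{n-r}{r}^{-1/2}X_n^{\mathsf T}\,,
  \qquad\text{and so}\qquad\|X_n\|\le(1+o(1))\,\|W\|\,.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\eps:=r^2/(n-r)$. If $\Gamma_{ab}=1$, then $C_aC_b=C_bC_a$. For all
$a,b$ and $p$,
\[
  \bigl\|C_a^*C_b-\one\{a=b\}-\Gamma_{ab}\,C_bC_a^*\bigr\|_{(p)}
  \le\sqrt\eps+\eps p\,.
\]
\end{lemma}

\begin{proof}
Each $A_{a,e}$ is a multiple of a partial permutation matrix. The scalars are
chosen so that $\sum_eA_{a,e}^*A_{a,e}=1$: at a tuple $x$, the sum over $e$
averages over a uniform set $H\subseteq[n]\setminus x(a)$ of size $|x(a)|$.
This random set meets any given set of size at most $r$ with probability at
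most $\eps$. Let $\Pi_e^j$ be the projection onto the span of the $\delta_x$
with $x_j$ in the head of $e$. Then $\Pi_e^jA_{a,e}=A_{a,e}$ for $j\in a$.
By~\eqref{eq:ccr},
\[
  C_a^*C_b=\sum_eA_{a,e}^*A_{b,e}
     +\sum_{e,f}A_{a,e}^*A_{b,f}\,\partial_f^*\partial_e\,.
\]

The first sum is $1$ if $a=b$. If $a\ne b$, pick $j\in a\setminus b$. The
matrix $\sum_eA_{b,e}^*\Pi_e^jA_{b,e}$ is diagonal, and its entry at $x$ is
$\Pr(x_j\in H)\le\eps$. Since
$A_{a,e}^*A_{b,e}=A_{a,e}^*(\Pi_e^jA_{b,e})$, Cauchy--Schwarz bounds the norm
of the first sum by $\sqrt\eps$.

If $a\cap b=\varnothing$, then the matrices for $a$ and for $b$ act on
different coordinates and commute. So $C_aC_b=C_bC_a$, and the second sum
equals $C_bC_a^*$. Otherwise, pick $j\in a\cap b$. The matrix
$\sum_eA_{a,e}^*\Pi_f^jA_{a,e}$ is diagonal, and each entry is at most the
probability that $H$ meets the head of $f$. The same holds for $b$. Both
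families are thus $\eps$-spread for the projections $\Pi_e^j$, and
Lemma~\ref{lem:exchange} bounds the second sum by $\eps p$.
\end{proof}

Next we show that among exact solutions of these relations, the $L_a$ give
the largest norm.

\begin{lemma}\label{lem:maximal}
Let $(R_a)$ be elements of a unital $C^*$-algebra that
satisfy~\eqref{eq:toeplitz}, with $R_aR_b=R_bR_a$ whenever $\Gamma_{ab}=1$.
Put $M:=\sum_a(R_a+R_a^*)$ and $S:=\sum_a(L_a+L_a^*)$. Then $\|M\|\le\|S\|$.
\end{lemma}

\begin{proof}
The products $R_w$ are well defined for $w\in\calT$, and they are isometries.
Expand $M^m$ and use~\eqref{eq:toeplitz} to move all starred factors to the
right. The same computation applies to $S^m$, so
\[
  M^m=\sum_{|w|,|w'|\le m}\beta_{w,w'}R_wR_{w'}^*\,,\qquad
  S^m=\sum_{|w|,|w'|\le m}\beta_{w,w'}L_wL_{w'}^*\,,
\]
with the same coefficients $\beta_{w,w'}\ge0$. The operator $L_wL_{w'}^*$ has
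nonnegative entries, and its $(w,w')$ entry is $1$. So the matrix $\beta$ is
dominated entrywise by $S^m$, which gives $\|\beta\|\le\|S\|^m$. Writing
$M^m$ as the product of the row $(R_w)$, the matrix $\beta$ and the column
$(R_{w'}^*)$, we get
\[
  \|M\|^m=\|M^m\|\le\|S\|^m\,\Bigl\|\sum_{|w|\le m}R_wR_w^*\Bigr\|\,.
\]

We claim that $R_w^*R_{w'}=0$ if $w\ne w'$ contain each letter equally often.
Write $w=av$, and move $R_a^*$ towards the first $a$ in a word for $w'$. If
it meets a nonadjacent letter on the way, the product vanishes. Otherwise
$w'=av'$ with $v'\ne v$, and $R_w^*R_{w'}=R_v^*R_{v'}$ vanishes by induction
on the length.

So the terms $R_wR_w^*$ with given letter counts add up to a projection.
There are at most $(m+1)^N$ choices of counts, and thus
$\|M\|^m\le(m+1)^N\|S\|^m$. Take $m$-th roots and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
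For a noncommutative $*$-polynomial $P$ in $N$ variables, put
\[
  \nu(P):=\sup_{(p_n)}\ \limsup_{n\to\infty}\|P(C)\|_{(p_n)}\,,
\]
where $C=(C_a)$ and the supremum is over all sequences of positive integers
$p_n=o(n)$. Each $C_a$ raises degrees by at most $1$, so
\[
  \|P(C)Q(C)\|_{(p)}\le\|P(C)\|_{(p+\deg Q)}\,\|Q(C)\|_{(p)}\,,\qquad
  \|P(C)\|_{(p)}^2\le\|P(C)^*P(C)\|_{(p)}\,.
\]
By~\eqref{eq:adjoint} and Lemma~\ref{lem:approx}, $\nu$ is at most $1$ on the
variables and their adjoints. Hence $\nu$ is a finite submultiplicative
seminorm with $\nu(P)^2\le\nu(P^*P)$, that is, a $C^*$-seminorm. Dividing by
its kernel and completing gives a $C^*$-algebra. By Lemma~\ref{lem:approx},
the images of the variables satisfy the hypotheses of
Lemma~\ref{lem:maximal}. Taking $p_n=\lceil\sqrt n\,\rceil$, we conclude that
$\limsup_n\|W\|_{(p_n)}\le\|\Sigma\|$. Since $n^\ell t^{-2p_n}\to0$ for every
$t>1$, \eqref{eq:markov} and~\eqref{eq:ordered} give
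$\|X_n\|\le\|\Sigma\|+o(1)$ with probability tending to $1$.

For the lower bound, Theorem~\ref{thm:weak} gives
$\|X_n\|\ge(\tr X_n^{2p})^{1/2p}\to\tau(\Sigma^{2p})^{1/2p}$ in probability
for each $p$. It remains to check that
$\rho:=\sup_p\tau(\Sigma^{2p})^{1/2p}$ is at least $\|\Sigma\|$. The operator
$\Sigma$ has nonnegative entries, and
$\delta_w\le(\sqrt N\,\Sigma)^{|w|}\delta_\varnothing$ entrywise. Hence
$\|\Sigma^p\delta_w\|\le N^{|w|/2}\rho^{p+|w|}$ for all $p$. The spectral
measure of every basis vector is therefore supported in $[-\rho,\rho]$, and
$\|\Sigma\|\le\rho$.
\end{proof}

\section{Convergence to the \texorpdfstring{$q$}{q}-Gaussian system}
\label{sec:q}

In this section $\ell\to\infty$ with $r^2/\ell\to\alpha>0$, and
$q=e^{-\alpha}$. We use the following classical facts.
\begin{enumerate}
\item The mixed moments of the $q$-Gaussian system are
  $\sum_{\pi\in\calP(\bi)}q^{\cro(\pi)}$, where $\cro(\pi)$ is the number of
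  crossings~\cite{BS91}.
\item A $q$-Gaussian variable has norm $\rho_q:=2/\sqrt{1-q}$, and its law
  $\mu_q$ has support $[-\rho_q,\rho_q]$~\cite{BKS}.
\item For $\ell>2r$, the eigenvalues of the Kneser graph on the orthogonal
  complement of the constants are $(-1)^j\binom{\ell-r-j}{r-j}$ for
  $1\le j\le r$~\cite[Theorem~9.4.3]{GR}.
\end{enumerate}

\begin{lemma}\label{lem:crossings}
For each pairing $\pi$, we have $\Pr(G_\pi)\to q^{\cro(\pi)}$.
\end{lemma}

\begin{proof}
Reveal the sets $a_s$ one at a time. Suppose that the next pair crosses $j$
of the earlier pairs, and let $m\le jr$ be the size of the union of their
sets. Two independent sets have expected intersection $r^2/\ell=O(1)$, so
$m/r\to j$ in probability. The conditional probability that the next set
avoids this union is $\prod_{h=0}^{r-1}\bigl(1-\frac{m}{\ell-h}\bigr)$. This
tends to $q^j$ in probability, and hence in $L^1$. The lemma follows by
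induction on the number of revealed sets.
\end{proof}

\begin{lemma}\label{lem:edge}
$\limsup_{\ell\to\infty}\|\Sigma\|\le\rho_q$.
\end{lemma}

\begin{proof}
Let $q_\ell:=\binom{\ell-r}{r}/N$, which tends to $q$, and let $J$ be the
all-ones matrix. The eigenvalues in fact~3 are at most
$\binom{\ell-2}{r-2}\le N(r/\ell)^2$, so
$\Gamma\preceq q_\ell J+N(r/\ell)^2$. For each $j\in[\ell]$, the isometries
$L_a$ with $j\in a$ have orthogonal ranges. Summing over $j$ gives
$\sum_aL_aL_a^*\preceq\ell/r$. Put $L:=N^{-1/2}\sum_aL_a$.
By~\eqref{eq:toeplitz}, every unit vector $\xi$ satisfies
\[
  \|L\xi\|^2=1+\frac1N\sum_{a,b}\Gamma_{ab}\langle L_b^*\xi,L_a^*\xi\rangle
  \le1+q_\ell\|L^*\xi\|^2+\frac r\ell\,.
\]
Thus $\|L\|^2\le(1+r/\ell)/(1-q_\ell)$. Finally, $\|\Sigma\|\le2\|L\|$ and
$r/\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
In either limit, both error terms of Theorem~\ref{thm:weak} tend to $0$. Weak
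convergence then follows from Lemmas~\ref{lem:moments}
and~\ref{lem:crossings} and fact~1.

Let $P$ be a polynomial in one variable. By fact~2, its norm at a
$q$-Gaussian variable is $\max_{|x|\le\rho_q}|P(x)|$. For each $p$,
\[
  \bigl(\tr|P(X_n)|^{2p}\bigr)^{\frac1{2p}}\le\|P(X_n)\|
  \le\max_{|x|\le\|X_n\|}|P(x)|\,.
\]
In the iterated limit, Theorem~\ref{thm:directed} and Lemma~\ref{lem:edge}
bound the right side by $\max_{|x|\le\rho_q}|P(x)|+o(1)$ with probability
tending to $1$. By weak convergence, the left side tends in probability to
$\|P\|_{L^{2p}(\mu_q)}$. As $p\to\infty$, this tends to the same maximum by
fact~2.
\end{proof}

\end{document}
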